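\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\PassOptionsToPackage{hyphens}{url}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,citecolor=blue}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bits}{\{0,1\}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Quas}{\mathrm{Quas}}
\newenvironment{named}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{proofof}[1]{\par\noindent\textit{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Quassical Computing: Every Turn Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quassical computer, as proposed by Allen and Calude, alternates quantum
steps with reversible classical computation. We call the quantum steps
``turns'' and prove that, in the black-box setting, classical work cannot
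efficiently replace even one of them. For every polynomially bounded $k$ we
give a problem that one circuit with $k+1$ Hadamard layers solves, but that
requires exponential resources of any hybrid limited to $k$ turns per run. The
hybrid may use arbitrary unitaries as turns, execute its classical stages in
superposition, and measure and restart adaptively. Earlier separations either
forbade classical stages in superposition or concerned a single run with at
most logarithmically many layers. We also show that, relative to an oracle,
each further nesting of shallow quantum co-processors adds power, and that BQP
escapes the polynomial hierarchy equipped with any fixed number of such
nestings. Both results rest on a way of locking a function so that machines
with few turns have only classical access to it.
\end{abstract}
\thispagestyle{empty}

\section{Measured vs.~coherent classical computing}

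Quantum processors are operated by classical ones, and a designer would like
to leave as much of the work as possible to the classical side. Allen and
Calude\footnote{E. H. Allen, C. S. Calude. Quassical Computing, arXiv
preprint, May 2018.} call such a combination \emph{quassical}. They picture a
computation as a path through a lattice, with unitary evolution running
vertically and reversible classical computation running horizontally. They
observe that these machines are Turing complete, and argue that they can
outperform classical ones while spending little effort in the vertical
direction. For support they cite Jozsa's conjecture\footnote{R. Jozsa. An
introduction to measurement based quantum computation,
\url{arXiv:quant-ph/0508124}, 2005.} that $O(\log n)$ quantum layers, separated
by polynomial-time classical computations, suffice for all of quantum
polynomial time.

How far can a path be tilted toward the horizontal? Two lines of work bear on
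the question.

In the first, the classical stages act on \emph{measured} data. Chia, Chung and
Lai, and independently Coudron and Menda, refuted Jozsa's conjecture relative
to an oracle.\footnote{N.-H. Chia, K.-M. Chung, C.-Y. Lai. On the Need for
Large Quantum Depth, \url{arXiv:1909.10303}; M. Coudron, S. Menda. Computations
with Greater Quantum Depth Are Strictly More Powerful (Relative to an Oracle),
\url{arXiv:1909.10503}.} Hasegawa and Le Gall separated consecutive
depths.\footnote{A. Hasegawa, F. Le Gall. An optimal oracle separation of
classical and quantum hybrid schemes, \url{arXiv:2205.04633}.} Arora et al.\
allowed both intermediate measurements and restarts, and obtained separations
for search problems relative to a random oracle.\footnote{A. S. Arora, A.
Coladangelo, M. Coudron, A. Gheorghiu, U. Singh, H. Waldner. Quantum Depth in
the Random Oracle Model, \url{arXiv:2210.06454}.} The horizontal steps of a
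quassical machine, however, discard no information, so it is natural to let
them act on superpositions. These lower bounds then cease to apply. For
example, the problem of Chia, Chung and Lai hides a Simon function behind a
long composition of classical maps. One reversible stage evaluates the whole
composition, and two Hadamard layers solve the problem.

In the second line, the classical stages are \emph{coherent}. This is Shi's
Fourier hierarchy,\footnote{Y. Shi. Quantum and classical tradeoffs,
Theoretical Computer Science 344 (2005), 335--345.} whose level $\FH_k$ allows
$k$ layers of Hadamard gates. Mantri\footnote{A. Mantri. Oracle Separations in
the Fourier Hierarchy, \url{arXiv:2609.11830}, September 2026.} recently
separated $\FH_k$ from $\FH_{k+1}$ relative to an oracle, for every constant
$k\ge2$ and for $k$ growing up to a small multiple of $\log n$. This is the
closest earlier result. It concerns a single circuit, with no classical
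controller that restarts it. The logarithmic ceiling arises because the
deciding circuit needs $2^{\Theta(k)}$ repetitions.

We grant the machine coherent classical stages and restarts at once, and we
separate $k$ from $k+1$ for every polynomially bounded $k$. We then let
co-processors call other co-processors in superposition, and separate
consecutive depths of nesting. All our results are relative to oracles.

\section{Quassical machines}

Allen and Calude describe their lattice informally, so we begin with a
definition. An oracle $O$ is a Boolean function on strings, accessed through
the standard gate $\ket{a,e}\mapsto\ket{a,e\oplus O(a)}$.

\begin{itemize}
\item A \emph{turn} is any unitary that does not depend on the oracle.
\item A \emph{pass} with $T$ queries is a family of unitaries $R^O$, one for
each oracle, with $R^O\ket z=\omega\ket{z'}$. Here the basis state $z'$ and the
phase $\omega$ are computed from $z$ by a decision tree making at most $T$
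queries to $O$. Every circuit of NOT, CNOT, Toffoli and diagonal gates with $T$
oracle gates is a pass, whatever its depth.
\item A \emph{run} with $k$ turns applies $R_kU_k\cdots R_1U_1R_0$ to
$\ket{0\cdots0}$ and measures every qubit. The $U_j$ are turns and the $R_j$
are passes.
\end{itemize}

The class $\FH_k^A$ consists of the languages decided with error at most $1/3$,
using the oracle $A$, by one uniform polynomial-size run with $k(n)$ turns,
each of which applies Hadamard gates to some of the qubits. The larger class
$\Quas_k^A$ has a probabilistic polynomial-time \emph{controller}. The
controller may query $A$, and it may repeatedly write down a circuit for a run
with at most $k(n)$ turns and receive the whole outcome. Its turns may be
arbitrary oracle-free circuits. In particular
$\mathrm{BPP}^{\FH_k^A}\subseteq\Quas_k^A$ for constant $k$.

\begin{named}{Turn theorem}
There is an oracle $A$ such that $\FH_{k+1}^A\not\subseteq\Quas_k^A$ for every
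polynomially bounded function $k(n)\ge1$ computable in time polynomial in $n$.
\end{named}

The underlying query bound is exponential and is stated in
Section~\ref{sec:turn}.

Next we define nesting. A \emph{shallow machine} is a polynomial-time algorithm
that maps each input $y$ to a run with $|y|^{o(1)}$ turns. A \emph{completion}
of the machine is a language containing every input accepted with probability
at least $2/3$ and no input accepted with probability at most $1/3$. A
\emph{tower of height $r$} is a list $M_1,\dots,M_r$ of shallow machines. The
passes of $M_i$ have oracle gates for $A$ and for completions
$B_1,\dots,B_{i-1}$ of the earlier machines. Let $\PH_{[r]}^A$ be the class of
languages for which there are a tower of height $r$ and a polynomial-hierarchy
machine that decides the language with oracles $A,B_1,\dots,B_r$, however the
completions are chosen.\footnote{This is the usual convention for promise
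oracles; see S. Aaronson, D. Ingram, W. Kretschmer. The Acrobatics of BQP,
\url{arXiv:2111.10409}. Our replacement of quantum subroutines by small
classical ones in Section~\ref{sec:nest} follows a pattern used there.}

\begin{named}{Nesting theorem}
There are an oracle $A$ and a language in $\BQP^A$ that belongs to no
$\PH_{[r]}^A$. Moreover, for every $r\ge0$, some language outside $\PH_{[r]}^A$
is decided by the last machine of a tower of height $r+1$ in which every
machine has at most three turns, all of them Hadamard layers.
\end{named}

The case $r=0$ is the separation of BQP from PH by Raz and Tal, which we use.

\section{Can a quantum query be locked away?}

A chain of Simon problems, each period unlocking the next function, is a
natural way to force many turns. Shi suggested iterating Simon's problem, and
Arora, Gheorghiu and Singh used such a chain for measured
hybrids.\footnote{A. S. Arora, A. Gheorghiu, U. Singh. Oracle separations of
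hybrid quantum-classical circuits, \url{arXiv:2201.01904}. For the basic
algorithm see D. R. Simon. On the power of quantum computation, SIAM J. Comput.
26 (1997), 1474--1483.} A single chain is useless against a controller, which
opens the locks one at a time with two turns per run. We therefore place an
independent chain in front of \emph{every value} of a function. A controller
can open any chain it likes. To query the function in superposition, however,
it must open exponentially many chains within one run.

Let $F:X\to\bits^b$ be a function on $X=\bits^a$. We call the points of $X$
\emph{lanes}. A \emph{lock} is a pair $(s,\pi)$, where $s\in\bits^\ell$ is its
\emph{key} and $\pi$ is a permutation of $\bits^\ell$. Its \emph{table} is
\[
g(u,c)=\pi(u+cs),\qquad u\in\bits^\ell,\ c\in\bits,
\]
with addition modulo 2. A \emph{lock system} $\Lambda$ has a lock
$(s_{x,j},\pi_{x,j})$, with table $g_{x,j}$, for every lane $x$ and every index
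$j=1,\dots,K$. There are three kinds of query on lane $x$.

\begin{itemize}
\item A \emph{table query} of index $j$ presents keys $t_1,\dots,t_{j-1}$ and a
point $(u,c)$. It returns $g_{x,j}(u,c)$ if $t_i=s_{x,i}$ for all $i<j$.
\item A \emph{read query} presents keys $t_1,\dots,t_K$. It returns $F(x)$ if
$t_i=s_{x,i}$ for all $i\le K$.
\item An \emph{exit query} specifies $v$, $j$ and $w$. It returns
$(s_{x,j},\pi_{x,j}^{-1}(w))$ if $v=F(x)$.
\end{itemize}

A query whose condition fails returns $\bot$. The oracle $\Lambda[F]$ offers
the first two kinds, and $\Lambda^+[F]$ offers all three. We make these oracles
Boolean by encoding the answers in binary and letting an address select one
bit. Addresses have a common length $a+O((K+1)\ell+b)$, and malformed addresses
return 0. Each oracle bit depends on at most one value of $F$. In lower bounds
we may let a query return its entire answer.

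For an injective $\pi$, put
\[
\ket{\chi_{s,\pi}}=2^{-\ell}\sum_{y,v\in\bits^\ell}(-1)^{y\cdot v}
\ket{y,\,y\cdot s}\ket{\pi(v)}.
\]

\begin{named}{Opening lemma}
There is a circuit $G$ of size polynomial in $a,b,K,\ell$, with $K+1$ Hadamard
layers, such that for every lane $x$ the state $G\ket x\ket{0\cdots0}$ is
within $2K2^{-\ell}$, in norm, of
\[
\ket x\otimes\bigotimes_{j=1}^K
\Big(\ket{\chi_{s_{x,j},\pi_{x,j}}}^{\otimes3\ell}\ket{s_{x,j}}\Big).
\]
The same bound holds for superpositions of lanes.
\end{named}

\begin{proofof}{Proof}
A \emph{probe} consists of an input register $(u,c)$ and an output register.
Preparing a uniform input, querying the table of $(s,\pi)$ and applying
Hadamard gates to the input produces
\[
2^{-\ell-1}\sum_{v,c,y,e}(-1)^{y\cdot v+c(y\cdot s+e)}\ket{y,e}\ket{\pi(v)}
=\ket{\chi_{s,\pi}},
\]
where $v=u+cs$. With $3\ell$ probes, the vectors $y$ fail to span $\bits^\ell$
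with probability at most $2^\ell2^{-3\ell}$. When they span, Gaussian
elimination recovers $s$. A pass therefore writes $s$ into a clean register
with error at most $2\cdot2^{-\ell}$ in norm.

The first layer of $G$ prepares the inputs of all probes. For $j=1,\dots,K$, a
pass queries table $j$ using the keys already found, layer $j+1$ acts on the
inputs of those probes, and the following pass begins by computing $s_{x,j}$.
The errors add. Since $G$ preserves $x$, errors on different lanes are
orthogonal, which gives the last assertion.
\end{proofof}

\section{Quantum vs.~classical access}

We now show that $K$ locks reduce $K$ passes to classical access to $F$. Fix an
integer $T$ with $256\le T\le2^{\ell/22}$ and $K\le T$. A \emph{core} is a
product
\[
W=V_KR_KV_{K-1}\cdots V_1R_1V_0
\]
of turns $V_j$ and passes $R_j$, with at most $T$ queries per pass. Write $W^O$
for the state it produces from $\ket{0\cdots0}$ with oracle $O$. The lock
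system is uniformly random, and we consider two settings.

\begin{itemize}
\item[(I)] $O=\Lambda[F]$, where $F$ is an arbitrary Boolean function.
\item[(II)] $O=\Lambda^+[F]$, where $X=\bits^\ell\times\bits$ and
$F(u,c)=\rho(u+c\sigma)$. Here $\sigma\in\bits^\ell$ and the function
$\rho:\bits^\ell\to\bits^{3\ell}$ are uniformly random and independent of each
other and of $\Lambda$.
\end{itemize}

\begin{named}{Simulation lemma}
For every core $W$ there is a classical procedure that is given $\Lambda$ and
random coins, queries $F$, and outputs a description of a state $\phi$. Call it
accurate if $\|W^O-\phi\|\le2/T^2$.

In setting (I) it makes at most $T$ queries. With probability at least
$1-2^{1-3T}$ over $\Lambda$ and the coins, it is accurate for all $F$
simultaneously.

In setting (II) it makes at most $8T^9+T$ queries. It is accurate with
probability at least $1-2^{1-4T}$ over $\Lambda$, $F$ and the coins.
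\end{named}

The very small failure probability is essential, because it permits a union
bound over every core that a controller could ever request.\footnote{The union
bound plays the part of the presampling arguments in the work of Chia, Chung
and Lai and of Arora et al. Learning likely queries by sampling goes back to R.
Impagliazzo, S. Rudich. Limits on the provable consequences of one-way
permutations, STOC 1989. The accuracy estimate is the hybrid argument of C. H.
Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of
quantum computing, SIAM J. Comput. 26 (1997), 1510--1523.}

\medskip
\begin{proofof}{Proof}
For $E\subseteq X$, let $O_{j,E}$ agree with $O$ on all queries on lanes in $E$
and on all table queries of index at most $j$, and return $\bot$ otherwise.
This oracle depends on $F$ only through the values on $E$. Call a query an
\emph{alarm} for $(j,E)$ if its lane $x$ is outside $E$ and either
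\begin{itemize}
\item it presents a $j$th key, and that key equals $s_{x,j}$; or
\item it is an exit query with $v=F(x)$.
\end{itemize}
The oracles $O$ and $O_{j,E}$ agree on every query that is not an alarm.

\medskip\noindent\emph{The procedure.} Start with $E=\emptyset$ and
$\psi=V_0\ket{0\cdots0}$. In stage $j=1,\dots,K$, repeat the following
\emph{test}. Draw $4T^7$ independent basis states $z$, each with probability
$|\langle z|\psi\rangle|^2$. For each of them follow the decision tree of $R_j$
with oracle $O_{j,E}$, inspecting its queries in order.
\begin{itemize}
\item At the first alarm, stop the test, add the lane $x$ of that query to $E$,
and read $F(x)$. If now $|E|=T$, declare an \emph{overflow} and output
$\ket{0\cdots0}$. Otherwise start a new test.
\item If there is no alarm, the test is passed. Replace $\psi$ by
$V_jR_j^{O_{j,E}}\psi$ and end the stage.
\end{itemize}
After stage $K$, output $\phi=\psi$.

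There are at most $T+K\le2T$ tests, so at most $q=8T^9$ queries are inspected.
The procedure queries $F$ once for each lane added and at most once for each
exit query inspected. This gives the stated query counts.

\medskip\noindent\emph{Accuracy.} Say that a \emph{miss} occurs if a test is
passed although a single sample $z$ would lead to an alarm with probability
greater than $T^{-6}$. Each test uses fresh coins, so a miss has probability at
most $2Te^{-4T}\le2^{-4T}$.

Suppose that there is neither a miss nor an overflow. Let $\psi_j$ be the state
and $O_j$ the oracle $O_{j,E}$ in the test that is passed at stage $j$. On a
basis state that leads to no alarm, $R_j^O$ and $R_j^{O_j}$ act identically.
The other basis states have total weight at most $T^{-6}$ in $\psi_j$.
Replacing the passes one at a time gives
\[
\|W^O-\phi\|\le\sum_{j=1}^K\|(R_j^O-R_j^{O_j})\psi_j\|\le2KT^{-3}\le2/T^2.
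\]

\medskip\noindent\emph{Overflow.} In setting (II), fix $\sigma$ and group the
lanes into the pairs $\{(w,0),(w+\sigma,1)\}$, which share the value $\rho(w)$.
In setting (I), each lane is a group by itself. In that setting we fix
$f\in\bits^T$ for the moment, and suppose that the $i$th value read is $f_i$.

The \emph{hidden variables} are the locks and, in setting (II), the values
$\rho(w)$. They are independent. For the analysis we reveal them gradually. At
the start of stage $j$ we reveal all locks of index below $j$. When $x$ joins
$E$ we reveal its locks and $F(x)$. We also reveal a variable as soon as it is
\emph{cracked}, in the sense defined next.

During stage $j$, the state $\psi$ depends only on revealed variables. So do
the answers to queries on lanes in $E$ and to table queries of index below $j$.
Any other inspected query involves at most one unrevealed variable, in one of
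three ways.
\begin{itemize}
\item It evaluates $g_{x,j}$ at $(u,c)$. It cracks that lock if an earlier
query evaluated $g_{x,j}$ at a point $(u',1-c)$ with $u+u'=s_{x,j}$.
\item It presents a $j$th key $t_j$. The answer of $O_{j,E}$ is $\bot$, and the
procedure learns only whether $t_j=s_{x,j}$. If so, the query cracks that lock.
\item It is an exit query. The answer of $O_{j,E}$ is $\bot$, and the procedure
learns only whether $v=F(x)$. If so, the query cracks that value of $\rho$.
\end{itemize}

Each observation concerns a single variable, chosen according to the coins and
the earlier observations. Hence, given the history, the unrevealed variables
remain independent.

For an unrevealed lock, the history excludes the keys that were guessed wrongly
and the sums $u+u'$ of evaluated points $(u,0),(u',1)$. These are at most $q^2$
values. Under any other key, the evaluated points give distinct arguments of
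$\pi$, so equally many permutations fit the observed answers. The key is thus
uniform over the values not excluded. A new query cracks the lock for at most
$q$ of them. An unrevealed value of $\rho$ is uniform over at least
$2^{3\ell}-q$ possibilities. Since $q^2\le2^{\ell-1}$, each inspected query
cracks a variable with conditional probability at most $p=2q/2^\ell$.

Consider a lane that is the first of its group to join $E$. The variable that
caused its alarm belongs to the group, and was revealed neither at the start of
a stage nor by an addition to $E$. It was therefore cracked, by the alarm
itself or earlier. An overflow thus requires at least $h=\lceil T/2\rceil$
cracks, and has probability at most
\[
\binom qh p^h\le(qp)^h\le(128\,T^{-4})^{T/2}\le2^{-4T}.
\]
Together with the bound on misses, this proves the claim in setting (II).

In setting (I), we have bounded the probability of a miss or an overflow by
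$2^{1-4T}$ for each $f$. There are no exit queries, so alarms depend on $F$
only through the values already read. For fixed $\Lambda$ and coins, the
execution on any $F$ is therefore the execution for some $f$. A union bound
over the $2^T$ strings $f$ completes the proof.
\end{proofof}

Setting (I) gives a worst-case lifting theorem.\footnote{Arora et al.\ prove a
lifting lemma for random-oracle problems against measured hybrids. The
statement here allows coherent passes, holds for every $F$, and yields
deterministic trees. The last two properties allow it to be iterated.}

\begin{named}{Locking theorem}
For any family of at most $2^T$ cores there is a lock system $\Lambda$ with the
following property. Each core $W$ in the family has a deterministic decision
tree of depth at most $T$ that, for every Boolean $F$, queries $F$ and outputs
a description of a state within $2/T^2$ of $W^{\Lambda[F]}$.
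\end{named}

\begin{proofof}{Proof}
Since $2^T2^{1-3T}<1$, some choice of $\Lambda$ and of the coins makes all the
procedures accurate for all $F$. Fix that choice.
\end{proofof}

\section{Trajectories with one more turn}\label{sec:turn}

Let $\lambda\ge8$, $T=2^\lambda$, $\ell=22\lambda$ and $1\le k\le T$, and take
$K=k-1$ locks per lane. In the \emph{locked period problem}, one is given
$\Lambda^+[F]$ as in setting (II), with the promise that $\rho$ is injective,
and must output the first bit of $\sigma$.

A hybrid algorithm has \emph{cost} at most $T$ if, in every execution, the
following add up to at most $T$: the Boolean queries of the controller, the
numbers of qubits in its runs, and the query budgets of their passes. We place
no other limit on the controller or on the turns.

\begin{named}{Query theorem}
One run with $k+1$ Hadamard layers and size polynomial in $k$ and $\lambda$
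solves every instance of the locked period problem with error at most
$2^{-\lambda}$. Any hybrid of cost at most $2^\lambda$, with at most $k$ turns
per run, solves a uniformly random instance with probability at most
$\frac12+5\cdot2^{-\lambda}$.
\end{named}

\begin{proofof}{Proof of the upper bound}
Apply the circuit $G$ of the opening lemma, using its first layer also to put
the lane register into uniform superposition. In its last pass, go on to read
$F(x)$ into a new register.

The probes and keys must now be disentangled from $x$. Running $G$ backward
would double the number of turns, so we use exit queries with $v=F(x)$
instead.\footnote{Letting the oracle do the erasing is in the spirit of the
tight separation of Hasegawa and Le Gall.} For a probe of lock $j$ in the basis
state $\ket{y,e}\ket w$, obtain $s_{x,j}$ and $\pi_{x,j}^{-1}(w)$. Add
$y\cdot s_{x,j}$ to $e$, apply the sign $(-1)^{y\cdot\pi_{x,j}^{-1}(w)}$, and
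repeat the exit query to erase its answer. This maps
$\ket{\chi_{s_{x,j},\pi_{x,j}}}$ to $2^{-\ell}\sum_{y,w}\ket{y,0}\ket w$, which
does not depend on $x$. Further exit queries clear the key registers. All of
this takes place within the same pass.

After $K+1$ layers the state is thus within $2K2^{-\ell}$ of
\[
2^{-(\ell+1)/2}\sum_{u,c}\ket{u,c}\ket{\rho(u+c\sigma)}
\]
tensored with a fixed state. Layer $K+2=k+1$ turns this into
$\ket{\chi_{\sigma,\rho}}$. We run $3\ell$ copies side by side, sharing the
layers, and a final pass solves for $\sigma$. The error is at most
$6\ell K2^{-\ell}+2^{-2\ell}\le2^{-\lambda}$.
\end{proofof}

\begin{proofof}{Proof of the lower bound}
First let $\rho$ be a uniformly random function. By averaging, we may fix the
controller's coins. The first pass of a run acts on a known basis state, so the
controller can evaluate it and fold the result into the first turn. The last
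pass can be evaluated on the measurement outcome. Neither change raises the
cost. After padding with identities, each run is a core with $K=k-1$ passes,
followed by a measurement.

The controller receives at most $T$ bits in all. Each core is determined by the
fewer than $T$ bits received before it, so fewer than $2^T$ cores can ever be
requested. Except with probability $2^{1-3T}$, the procedures of the simulation
lemma are accurate for all of them.

Define a classical algorithm $\mathcal C$ that knows $\Lambda$ and queries $F$.
It imitates the controller, answering each of the controller's own queries with
at most one query to $F$. For each run it executes the simulation procedure and
samples the outcome from $\phi$. When all the procedures are accurate, each of
the at most $T$ runs is reproduced within total variation distance $2/T^2$. The
success probabilities of $\mathcal C$ and of the hybrid therefore differ by at
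most $2/T+2^{1-3T}$.

The algorithm $\mathcal C$ makes at most $9T^{10}$ queries to $F$, and
everything else it knows is independent of $(\sigma,\rho)$. Compare it with an
execution on a uniformly random function $X\to\bits^{3\ell}$ independent of
$\sigma$. The two can be coupled to agree unless the latter queries some
$(u,0)$ and $(u',1)$ with $u+u'=\sigma$. That has probability at most
$(9T^{10})^2/(4\cdot2^\ell)\le1/T$. So $\mathcal C$ succeeds with probability
at most $\frac12+1/T$, and the hybrid with probability at most $\frac12+4/T$.
Finally, $\rho$ is injective with probability at least $1-2^{-\ell}$, so
conditioning on the promise leaves a bound of $\frac12+5/T$.
\end{proofof}

\begin{proofof}{Proof of the turn theorem}
For each admissible pair $(k,\lambda)$ reserve a separate \emph{slot} of oracle
addresses, of length at least $\lambda$, and fill it with some instance. For a
function $k$, let $L_k$ consist of the strings $1^\lambda$ for which slot
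$(k(\lambda),\lambda)$ exists and has answer 1. By the upper bound,
$L_k\in\FH_{k+1}^A$ whichever instances are used.

Enumerate the countably many pairs of a function $k$ and a polynomial-time
controller using at most $k(n)$ turns per run. For each pair, take $\lambda$ so
large that the cost on input $1^\lambda$ is at most $2^\lambda$ and the slot
contains no frozen address. Hold the rest of the oracle fixed. By the lower
bound, some instance makes the controller err with probability greater than
$1/3$. Put it in the slot, and freeze the slot and every address the controller
can query. In the limit, $L_k\notin\Quas_k^A$ for every $k$.
\end{proofof}

\section{Co-processors within co-processors}\label{sec:nest}

A locked function is again a Boolean function, so it can be locked a second
time. We shall see that each round of locking uses up one level of a tower.

At the bottom we place Forrelation. For
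$F_0:\bits\times\bits^\lambda\to\bits$, let
\[
\Phi=2^{-3\lambda/2}\sum_{u,v}(-1)^{F_0(0,u)+u\cdot v+F_0(1,v)}.
\]
Call $F_0$ a \emph{yes} instance if $|\Phi|\ge\lambda^{-2}$, and a \emph{no}
instance if $|\Phi|\le\lambda^{-2}/2$. Three Hadamard layers, with the two sign
patterns applied between them, return $0^\lambda$ with probability $\Phi^2$.
Hence $O(\lambda^4)$ parallel copies decide the problem with error $1/10$,
still with three layers. We use the following known result.\footnote{R. Raz, A.
Tal. Oracle separation of BQP and PH, J. ACM 69,4 (2022).}

\begin{named}{Raz--Tal theorem}
There is a distribution $\mathcal D$ on functions $F_0$ under which $\Phi$ has
mean $\Omega(1/\lambda)$, and which no constant-depth Boolean circuit of size
$2^{\mathrm{poly}(\lambda)}$ distinguishes from the uniform distribution with
advantage greater than $\mathrm{poly}(\lambda)2^{-\lambda/2}$.
\end{named}

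Since $|\Phi|\le1$, a sample from $\mathcal D$ is a yes instance with
probability at least $\lambda^{-2}$ for large $\lambda$. Under the uniform
distribution $\Phi^2$ has mean $2^{-\lambda}$, so a sample is a no instance
except with probability $4\lambda^42^{-\lambda}$. Consequently, for large
$\lambda$, no such circuit accepts all yes instances and rejects all no
instances.

\medskip
\begin{proofof}{Proof of the nesting theorem}
Let $\gamma\ge1$ be a sufficiently large integer constant. Reserve a slot, with
addresses of length at least $\lambda$, for each pair $(r,\lambda)$ such that
$\lambda\ge20$ and $n:=\lambda^{\gamma(r+1)}\le2^\lambda$. Take $K=\lambda$ and
$\ell=22\lambda$. The slot holds $F_r$, where $F_0$ is a yes or no instance and
\[
F_i=\Lambda_i[F_{i-1}]\qquad(i=1,\dots,r).
\]
Initially $F_0$ is the zero function, which is a no instance, and the locks are
arbitrary. Let $L_r$ consist of the strings $1^r01^\lambda0^n$ whose slot has a
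yes instance, and let $L=\bigcup_rL_r$.

\medskip\noindent\emph{$L$ is in $\BQP^A$.} To simulate a query to $F_{i-1}$,
apply $G$, make the read query, and apply $G^{-1}$. The error is at most
$4K2^{-\ell}$. Since $r\le\lambda$, all addresses have length $O(\lambda^3)$,
so each level multiplies the circuit size by a fixed polynomial in $\lambda$.
The total size is at most $n$ when $\gamma$ is large enough. The accumulated
simulation error is at most $4Kn2^{-\ell}<1/10$.

\medskip\noindent\emph{A tower of height $r+1$ decides $L_r$.} Let
$\mathrm{Key}_i$ be the language of tuples
$(1^\lambda,x,t_1,\dots,t_{j-1},h)$ such that the $t$'s are the first $j-1$
keys of lane $x$ in $\Lambda_i$ and bit $h$ of the next key is 1. Given $F_i$,
one table query checks the $t$'s, and two Hadamard layers find the next key. So
$\mathrm{Key}_i$ is decided with bounded error on all inputs. Given
$\mathrm{Key}_i$ and $F_i$, we can compute $F_{i-1}$ in deterministic
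polynomial time.

Put $B_i=\mathrm{Key}_{r-i+1}$. By induction, $F_{r-i}$ is computable in
polynomial time from $A,B_1,\dots,B_i$, and this computation can be carried out
reversibly inside a pass.\footnote{C. H. Bennett. Logical reversibility of
computation, IBM J. Res. Dev. 17 (1973), 525--532.} Thus $B_1,\dots,B_r$ are
decided by a tower with two Hadamard layers per machine. One more machine, with
three layers, decides the Forrelation instance $F_0$.

\medskip\noindent\emph{Height $r$ does not suffice.} Fix a tower
$M_1,\dots,M_r$ and a polynomial-hierarchy machine $N$. Take $\lambda$ large,
with slot $(r,\lambda)$ not yet frozen, and hold the rest of $A$ fixed. Choose
bounds $m_r\le\dots\le m_0$, polynomial in $\lambda$, as follows. On input
$1^r01^\lambda0^n$ the machine $N$ makes queries of length at most $m_r$, and
on inputs of length at most $m_i$ the runs of $M_i$ have size at most
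$m_{i-1}$. The \emph{relevant bits} are those of $A$ up to length $m_0$ and
those of $B_i$ up to length $m_i$. On relevant inputs, each $M_i$ uses
$\lambda^{o(1)}$ turns, hence at most $K=\lambda$ passes.

We choose the lock systems from the outside in, maintaining this invariant for
$i=0,\dots,r$:
\begin{quote}
The systems $\Lambda_r,\dots,\Lambda_{r-i+1}$ are fixed. There are decision
trees of depth at most $T_i=\lambda^{O(1)}$ that, for every Boolean function in
the role of $F_{r-i}$, query that function and compute the relevant bits of $A$
and of valid completions $B_1,\dots,B_i$.
\end{quote}
For $i=0$ take $T_0=1$. Suppose that the invariant holds for some $i<r$. In the
runs of $M_{i+1}$ on its fewer than $2^{m_0+1}$ relevant inputs, replace each
oracle gate by the corresponding tree. Each pass becomes a pass with at most
$m_0T_i$ queries to $F_{r-i}$. After padding with identities, each run becomes
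a core with $K$ passes.

Apply the locking theorem to these cores with
$T_{i+1}=\max\{256,\lambda,(m_0+1)T_i\}$, which is at most $2^{\ell/22}$ for
large $\lambda$. Let $\Lambda_{r-i}$ be the resulting system. For every
$F_{r-i-1}$, each acceptance probability is approximated to within
$2/T_{i+1}^2<1/6$ by a tree of depth $T_{i+1}$. Comparing the approximation
with $1/2$ defines the relevant bits of a valid completion $B_{i+1}$. The
earlier trees become trees querying $F_{r-i-1}$ with no increase in depth,
because each bit of $F_{r-i}$ depends on at most one bit of $F_{r-i-1}$. This
establishes the invariant for $i+1$.

At $i=r$, every relevant bit is computed by a tree of depth $\lambda^{O(1)}$ on
$F_0$, and so by a DNF of size $2^{\lambda^{O(1)}}$. The output of $N$ is a
constant-depth circuit of size $2^{\lambda^{O(1)}}$ in the relevant
bits.\footnote{M. Furst, J. B. Saxe, M. Sipser. Parity, circuits, and the
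polynomial-time hierarchy, Math. Systems Theory 17 (1984), 13--27.} It is
therefore such a circuit in $F_0$, and by the Raz--Tal theorem it errs on some
yes or no instance.

Put the corresponding $F_r$ in the slot, and freeze the slot and all addresses
up to length $m_0$. On relevant inputs the machines read only relevant bits, so
the chosen bits of $B_1,\dots,B_r$ extend to valid completions for the final
oracle. With those completions $N$ decides neither $L_r$ nor $L$. Treating the
countably many choices of $r,M_1,\dots,M_r,N$ one after another completes the
proof.
\end{proofof}

\section{The Jozsa conjecture}

A computation of Jozsa's form, with $d$ quantum layers of constant depth, is a
run with $O(d)$ turns. To see this, replace each measurement by copying into a
fresh qubit and each classical stage by a pass. Gates chosen by a classical
stage become controlled gates, oracle gates go into the passes, and one initial
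turn supplies the random bits. In the same way, a quantum circuit of depth $d$
with oracle gates is a run with at most $d+1$ turns. Relative to suitable
oracles we obtain three conclusions.

\begin{itemize}
\item The conjecture stays false when the classical stages act on
superpositions and the whole process may be restarted adaptively. It stays
false if $O(\log n)$ is replaced by any fixed polynomial. (Reason: apply the
turn theorem with a larger polynomial $k$.)
\item Shi's hierarchy is strict at every polynomial level, and so is its
closure under classical control: $\FH_k\subsetneq\FH_{k+1}$ and
$\Quas_k\subsetneq\Quas_{k+1}$. (Reason: $\FH_k\subseteq\Quas_k$ for every
$k$.)
\item BQP is not contained in $\PH^{\mathrm{BQNC}}$, nor in
$\PH^{\mathrm{BQNC}^{\mathrm{BQNC}}}$, nor in any longer tower of fixed height,
where BQNC denotes quantum circuits of polylogarithmic depth. (Reason: such
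circuits are shallow machines, so the nesting theorem applies.)
\end{itemize}

\section{Conclusion: what a turn is worth}

Allen and Calude argued that quassical machines can outperform classical ones.
In the black-box setting, such an advantage recurs at every level of their
architecture. A machine with $k+1$ turns can be exponentially more efficient
than every machine with $k$ turns, however the latter uses its classical
resources. It follows that no black-box method can in general trade turns for
classical steps at polynomial cost, although particular algorithms may well
allow it.

Our results do not settle Jozsa's conjecture without an oracle, and a
refutation would imply $\mathrm P\ne\mathrm{PSPACE}$. They leave room for depth
reductions that exploit the gates of a given circuit.\footnote{For recent
examples see M. Folkertsma, F. Speelman. Shallow quantum circuits are deeper
than you think, \url{arXiv:2612.02413}, December 2026.} Our upper bounds use
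the standard oracle gate, so they do not extend Mantri's separate hierarchy for
phase queries. Our oracles are also highly structured. It remains open whether
a random oracle can separate consecutive numbers of turns for search problems
when both restarts and coherent passes are allowed.

\end{document}
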